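\documentclass[aps,onecolumn,amsmath,amssymb,notitlepage]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\head}[1]{\medskip\noindent{\em #1:}}

\begin{document}

\title{Spatial diffusion of cold atoms at all distances:\\ from the bulk to beyond the infinite density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the position density of Sisyphus-cooled atoms in the semiclassical model, for every $0<D<1$, with a relative error that vanishes at long times uniformly on the whole line. The result proves the infinite-covariant density pointwise and matches it to the L\'evy or Gaussian bulk. It also shows that this density fails at a third scale, $x\propto t^2$, where the tail is governed by a Jost function.
\end{abstract}

\maketitle

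\head{Background}
The semiclassical model of Sisyphus cooling is $\dot v=-v/(1+v^2)+\sqrt{2D}\,\Gamma(t)$, $\dot x=v$, where $\Gamma(t)$ is white noise \cite{MEZ}. We take $x(0)=v(0)=0$ and $0<D<1$. Two regions of the spreading packet have been studied. The bulk is a L\'evy law of index $\nu=(1+D)/3D$ for $D>1/5$, and a Gaussian otherwise \cite{KB}. This has been proved in the sense of weak convergence \cite{LP,FT}. For $x\propto t^{3/2}$, Aghion, Kessler and Barkai found a nonnormalizable limit, the infinite-covariant density (ICD), by resumming the long-time moments \cite{AKB}. In answer to Goychuk \cite{G}, they argued that this cutoff makes the variance and the width at half maximum scale differently \cite{Reply}. The ICD was later recovered from a heuristic big-jump principle \cite{VBB}. Recent work matches the two regions within a two-branch ansatz and tests it numerically \cite{GVBR}.

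These arguments do not control the density at a given point, and they do not say how far out the ICD holds. Its matching to the Gaussian bulk was left open in \cite{AKB}. Below we settle these three questions. The closest rigorous results that we know concern sums of independent variables \cite{Nagaev,BBY}, L\'evy processes \cite{WX} and Brownian areas without friction \cite{JL}. They do not apply here, where the length of a flight is coupled to its duration. The decomposition into velocity excursions is taken from \cite{MEZ,KB}, and the big-jump picture from \cite{Nagaev,VBB}.

\head{Main result}
Put $\ell=1/2D$ and $\mu=\ell+1/2=3\nu/2>1$. The variables $V_t=v(t/2D)$ and $X_t=2D\,x(t/2D)$ obey
\begin{equation}
dV=-\frac{\ell V}{1+V^2}\,dt+dB,\qquad dX=V\,dt,
\end{equation}
with $B$ a standard Brownian motion. Let $p_t$ be the density of $X_t$, so that the density of $x(t)$ is $P_t(x)=2D\,p_{2Dt}(2Dx)$. Define
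\[
\psi(v)=(1+v^2)^{-\ell/2},\quad Z=\int_{\mathbb R}\psi^2,\quad
Q=\frac{\psi''}{2\psi}=\frac{\ell(\ell+1)v^2-\ell}{2(1+v^2)^2},\quad
c_*=\frac{\mu\,(2/9)^\nu}{Z\,\Gamma(\nu)} .
\]
The result has three ingredients. The first is the width $w$ of the bulk,
\[
w^\nu=\frac{\pi c_*t}{\Gamma(1+\nu)\sin\frac{\pi\nu}2}\ \ (\nu<2),\qquad
w^2=\frac{t\ln t}{9}\ \ (\nu=2),\qquad
w^2=\frac{(\ell-2)\,t}{(\ell-1)(\ell-\frac32)(\ell-\frac52)}\ \ (\nu>2).
\]
Let $\mathcal L_\nu$ be the density with Fourier transform $e^{-|\xi|^\nu}$, and $G_\Sigma$ the centered Gaussian density of variance $\Sigma$. Theorem 1 of \cite{FT} states that $X_t/w$ converges in law to $\mathcal L_\nu$ for $\nu<2$, and to $G_1$ for $\nu\ge2$.

The second is the ICD. For an excursion $e$ away from zero, let $\zeta$ be its duration, $H=\max|e|$, $A_s=\int_0^{s\wedge\zeta}e$ and $A=A_\infty$. Let $n_*$ be the sign-symmetric excursion measure of the Bessel diffusion $dV=-\ell\,dt/V+dB$ \cite{PY}, normalized by $n_*(H\ge h)=2\mu h^{-2\mu}/Z$. It scales as $n_*(A_s\in\cdot)=s^{-\mu}n_*(s^{3/2}A_1\in\cdot)$. Hence $\int_0^1n_*(A_s\in\cdot)\,ds$ has, for $z>0$, the density
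\begin{equation}\label{I}
\I(z)=\tfrac23\,z^{-\nu-1/3}\,n_*\big(A_1^{\nu-2/3};\,A_1>z\big).
\end{equation}
This is positive because $A_1$ is unbounded. The parts $\zeta\le1$ and $\zeta>1$ are the excursion and meander terms of the ICD of \cite{AKB}.

The third is the Jost function $\F(a)=-f_a'(0)/a$, where $a>0$ and
\begin{equation}\label{ode}
f_a''=(2Q+a^2)f_a,\qquad e^{av}f_a(v)\to1\quad(v\to\infty).
\end{equation}
We set $\Phi(0)=J(0)=1$ and
\[
\Phi(z)=\frac{z^{1+\nu}\I(z)}{c_*},\qquad J(a)=\frac{\gamma\,a^{1-\ell}}{\F(a)},\qquad \gamma=\frac{2^{\ell-1}Z\,\Gamma(\mu)}{\sqrt\pi}.
\]

\medskip\noindent{\bf Theorem.} {\em Let $0<D<1$, $z=|x|/t^{3/2}$ and $a=3|x|/t^2$. The functions $\Phi$ and $J$ are positive and continuous on $[0,\infty)$. As $t\to\infty$, uniformly in $x\in\mathbb R$,
\begin{equation}\label{main}
p_t(x)=[1+o(1)]\times
\begin{cases}
w^{-1}\mathcal L_\nu(x/w)\,\Phi(z)\,J(a), & 1/5<D<1,\\[4pt]
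G_{w^2}(x)+\dfrac{c_*t}{(w+|x|)^{1+\nu}}\,\Phi(z)\,J(a), & 0<D\le1/5 .
\end{cases}
\end{equation}
If $t\to\infty$ and $z\to\infty$, at any relative speed, then
\begin{equation}\label{far}
p_t(x)\sim\frac{G_{t^3/3}(x)}{\F(a)}\Big(\frac{2t}{3|x|}\Big)^{\ell}.
\end{equation}
The tail of the ICD is}
\begin{equation}\label{Itail}
\I(z)\sim\frac{\sqrt{2/3}}{Z\,\Gamma(\mu)}\,\frac{e^{-3z^2/2}}{z}\qquad(z\to\infty).
\end{equation}

We now give the proof. The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants. The constants $C,c>0$ may change from line to line, and $t$ is large. Densities are always the continuous versions.

\head{Excursions}
Let $L_t$ be the local time of $V$ at zero, normalized so that $L_t/t\to1$, and let $\tau_l$ be its inverse. The excursions $e_i$ of $V$ and their local times $l_i$ form a Poisson process of intensity $dl\,n(de)$. Given $|V|$, their signs are independent and fair. The scale function and the speed measure give \cite{PY}
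\begin{equation}\label{ito}
n(H\ge h)=\Big[Z\int_0^h\psi^{-2}\Big]^{-1},\qquad n\Big(\int_0^\zeta g(e_s)\,ds\Big)=\frac1Z\int_{\mathbb R} g\,\psi^2 .
\end{equation}
The first quantity is at most $n_*(H\ge h)$, and is asymptotic to it as $h\to\infty$. The second formula gives $n(\zeta)=1$. Let $T_0$ and $\sigma_h$ be the hitting times of $0$ and of $\{\pm h\}$. For $t\ge1$,
\begin{equation}\label{L}
\PP(L_t>l)\le e\,\E e^{-\tau_l/t}\le e^{1-cl/t},\qquad \PP(\sigma_h\le t)\le\E L_t\;n(H\ge h)\le Cth^{-2\mu}.
\end{equation}

It\^o's formula for $v(2h-v)$ bounds the mean exit time from $(0,h)$ by $h^2$, from any starting point. The exit time therefore has an exponential tail on the scale $h^2$. If $\zeta\wedge\sigma_h>r$, then for some $j\ge1$ the excursion reaches height $2^{-j}h$ and then survives below $2^{1-j}h$ for a time $2^{-j}r$. Summing the bounds $C(2^{-j}h)^{-2\mu}e^{-c2^jr/h^2}$ gives
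\begin{equation}\label{low}
n(\zeta\wedge\sigma_h>r)\le Ch^{-2\mu}e^{-cr/h^2}\qquad(r\ge h^2).
\end{equation}
We also have
\begin{equation}\label{tails}
n(\zeta>r)\le Cr^{-\mu},\qquad n(|A|>y)\le Cy^{-\nu},\qquad n(|A_r|>y)\le Cr^{-\mu}e^{-y^2/8r^3}\quad(y\ge r^{3/2}).
\end{equation}
The first two follow from (\ref{ito}) and (\ref{low}) with $h^2=r=y^{2/3}$. For the third, the excursion must reach height $y/2r$ and then climb as much again within time $r$, against the friction. The same bounds hold for $n_*$.

Let $g$ be bounded, Lipschitz and zero near the origin. If $x\to\infty$ and $s/x^{2/3}\to s_*\in(0,\infty]$, then
\begin{equation}\label{scal}
x^\nu\,n\big(g(A_s/x)\big)\to n_*\big(g(A_{s_*})\big).
\end{equation}
To see this, delete the part of the excursion before $\sigma_h$, where $h=\delta x^{1/3}$. By (\ref{ito}) and (\ref{low}), outside a set of measure $C\delta x^{-\nu}$ this part lasts at most $\delta x^{2/3}$, and $H\le\delta^{-1/2}x^{1/3}$. The deletion then changes $A_s/x$ by at most $2\sqrt\delta$. Since $n(|A|>cx)\le Cx^{-\nu}$, the left side of (\ref{scal}) changes by $O(\sqrt\delta)$, and likewise the right side. What remains is the diffusion started at $\pm h$, with weight $x^\nu n(H\ge h)\to n_*(H\ge\delta)$. Its rescaled drift tends to $-\ell/v$ uniformly on $|v|\ge\epsilon$, so it converges to the Bessel diffusion until it reaches $\pm\epsilon$. The rest of the path is dominated by a Brownian motion started at $\epsilon$ and killed at zero. Letting $\epsilon\to0$ and then $\delta\to0$ proves (\ref{scal}).

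For the Bessel diffusion, $\frac23V^{3/2}$ run with the clock $\int V$ is a Bessel process of index $-\nu$. The area accumulated from $v$ until $T_0$ is therefore $2v^3/9$ divided by a Gamma($\nu$) variable. Letting $v\to0$ gives $n_*(A>y)=c_*y^{-\nu}/\nu$. Next, the excursion durations of a recurrent diffusion reflected at zero have a completely monotone density \cite{Knight}. Applied to $|V|$ run with the clock $\int|V|$, this shows that under $n$ the area has a density $\pi_A$ that decreases in $|y|$. By (\ref{scal}) and the monotone density theorem,
\begin{equation}\label{pi}
\pi_A(y)\sim c_*|y|^{-1-\nu}\qquad(|y|\to\infty).
\end{equation}
In particular $n(1\wedge A^2/w^2)\asymp1/t$. Since $\sup_{s\le t}|X_s|\le\sup_{l\le L_t}|\sum_{l_i\le l}A(e_i)|$, this supremum is $O(w)$ in probability.

For $\nu\ge2$ we need the truncated variance accurately:
\begin{equation}\label{var}
n(A^2;|A|\le y)=\tfrac29\ln y+O(1)\ \ (\nu=2),\qquad n(A^2;|A|\le y)=w^2/t+O(y^{2-\nu})\ \ (\nu>2).
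\end{equation}
The Green operator of $V$ killed at zero is symmetric with weight $\psi^2$. It maps $v$ to $\phi=(v^3+3v)/[3(\ell-1)]$, and it maps $\lambda vU$ to $1-U$, where $U(v)=\E_ve^{-\lambda X_{T_0}}$. Thus (\ref{ito}) gives
\[
n(e^{-\lambda A}-1+\lambda A;A>0)=\frac\lambda Z\int_0^\infty v(1-U)\psi^2=\frac{\lambda^2}Z\int_0^\infty v\phi\,U\psi^2 .
\]
For $\nu>2$, let $\lambda\to0$ to get $n(A^2)=(4/Z)\int_0^\infty v\phi\psi^2=w^2/t$, and use (\ref{pi}). For $\nu=2$, we have $Z=4/3$ and $v\phi\psi^2=2/(9v)+O(v^{-3})$. Also $1-\lambda\phi\le U\le e^{\ell-\sqrt{\lambda v^3}/2}$, the upper bound by comparing the descent to $v/2$ with Brownian motion of drift $-2\ell/v$. The right side is then $\lambda^2[\frac1{18}\ln\frac1\lambda+O(1)]$. By (\ref{tails}), the left side is $\lambda^2[\frac14n(A^2;|A|\le1/\lambda)+O(1)]$. This proves (\ref{var}).

\head{Smoothness}
A long excursion smooths the position. Let $\zeta^*$ be the length of the longest zero-free interval of $V$ in $[0,t]$. For $|g|\le1$ and $v>h\ge0$, we claim that
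\begin{align}
\big|\E_v[e^{i\xi X_s}g(V_s);\,V>h\text{ on }[0,s]]\big|&\le Ce^{-cs|\xi|^{2/3}},\label{F1}\\
\big|\E[e^{i\xi X_t};\,\zeta^*>r]\big|&\le Ctr^{-\mu}e^{-cr|\xi|^{2/3}},\label{F2}\\
\big|\E e^{i\xi X_t}\big|&\le Ce^{-c|w\xi|^{2/3}}.\label{F3}
\end{align}
For (\ref{F1}), the Markov property reduces the claim to a bound $1-c$ at the time $s_\xi=|\xi|^{-2/3}$, uniform in $v$ and $g$. For free Brownian motion the bound is $e^{-1/24}$, since the area given the endpoint is Gaussian with variance $s_\xi^3/12$. Suppose $v-h>K\sqrt{s_\xi}$. The friction is at most $2\ell/(K\sqrt{s_\xi})$ until $V$ has moved by $K\sqrt{s_\xi}/2$. For a large fixed $K$, Girsanov's theorem then puts the killed path within total variation $0.01$ of the free path. If instead $v-h\le K\sqrt{s_\xi}$, the path is killed with probability at least $\PP(B_1<-K)$. This proves (\ref{F1}).

For (\ref{F2}), apply the compensation formula to the first excursion that reaches age $r$, and use (\ref{F1}) between the ages $r/2$ and $r$. The prefactor is $\E L_t\,n(\zeta>r/2)$.

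For (\ref{F3}) we repeat the contraction argument without killing. If $|\xi|$ exceeds a large constant $\xi_0$, the comparison with free motion works from every $v$, because the friction is bounded. This suffices since $w\le t^{3/2}$. If $|\xi|\le\xi_0$, it works from $|v|>K\sqrt{s_\xi}$, and from any other $v$ the path hits zero before $s_\xi$ with probability at least $c$. Put $\Psi=n(1-|\cos\xi A|)$ and $l=1/\Psi$. Starting from zero and averaging over signs, we get for $s\ge8l$
\[
|\E e^{i\xi X_s}g(V_s)|\le\E\prod_{l_i\le l}|\cos\xi A(e_i)|+\PP(\tau_l>s)\le e^{-1}+\tfrac18<\tfrac12 .
\]
So we gain a factor $1-c$ in each period $s_\xi+8/\Psi\le C/\Psi$. By (\ref{pi}), $\Psi\asymp n(1\wedge\xi^2A^2)$, which is regularly varying at zero with index $\nu\wedge2>2/3$. Hence $t\Psi\ge c|w\xi|^{2/3}$ for $1/w\le|\xi|\le\xi_0$, which proves (\ref{F3}).

\head{From probabilities to densities}
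The bounds above turn tail estimates into pointwise estimates with only a logarithmic loss.

\medskip\noindent{\bf Lemma.} {\em Let $f\ge0$ be integrable, with $|\hat f(\xi)|\le me^{-|\lambda\xi|^{2/3}}$ and $\int_x^\infty f\le me^{-N}$, where $N\ge0$. Then $|f^{(j)}(x)|\le Cm\lambda^{-1-j}(1+N)^5e^{-N}$ for $j=0,1$.}
\medskip

To prove it, scale to $m=\lambda=1$ and let $d=\lceil N\rceil+2$. Fourier inversion gives $\|f^{(d)}\|_\infty\le C^dd^{3d/2}$. On $[x,x+\delta]$, with $\delta=c/\sqrt d$, the Taylor polynomial $T$ of degree $d-1$ at $x$ is thus within $e^{-d}$ of $f$. So $\int|T|\le2e^{-N}$ over this interval. Markov's inequality $\|T'\|_\infty\le2d^2\delta^{-1}\|T\|_\infty$ implies $\|T\|_\infty\le Cd^2\delta^{-1}\int|T|$. These two inequalities bound $T(x)=f(x)$ and $T'(x)=f'(x)$ as claimed.

We apply the Lemma to paths without long excursions. For $r\ge w^{2/3}$ and $x>0$,
\begin{equation}\label{short}
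\PP(X_t\ge x,\ \zeta^*\le r)\le Ce^{-cx/r^{3/2}},\qquad
\PP(X_t\ge x,\ \tfrac r2<\zeta^*\le r)\le Ctr^{-\mu}e^{-cx/r^{3/2}}.
\end{equation}
Indeed, $Y_l=\sum_{l_i\le l}A_r(e_i)$ is a symmetric L\'evy process, and $|X_t|\le Y^*=\sup_{l\le L_t}|Y_l|$ when $\zeta^*\le r$. By (\ref{tails}),
\[
n\big(\cosh(A_r/r^{3/2})-1\big)\le Cn(1\wedge A^2/r^3)+Cr^{-\mu}\le C/t .
\]
Doob's inequality up to $l=ctx/r^{3/2}$, together with (\ref{L}), gives $\PP(Y^*\ge x)\le Ce^{-cx/r^{3/2}}$ and hence the first bound. For the second, delete an excursion longer than $r/2$. This can only increase $L_t$, so the Mecke formula for Poisson processes bounds the probability by
\[
\E L_t\;n(\zeta>r/2,\,|A_r|\ge x/2)+n(\zeta>r/2)\,\E[L_t;\,Y^*\ge x/2].
\]
Now use (\ref{L}), (\ref{tails}) and the Cauchy--Schwarz inequality.

Let $q_r$ be the density of $X_t$ on $\{\zeta^*\le r\}$, so that $q_r=p_t$ for $r\ge t$. Split this event at $r_i=2^{-i}r$, stopping when $r_i\in[w^{2/3},2w^{2/3})$. By (\ref{F2}), (\ref{F3}) and (\ref{short}), the Lemma applies to each piece. For $j=0,1$ we obtain
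\begin{equation}\label{q}
|q_r^{(j)}(x)|\le\frac{Ce^{-cx/w}}{w^{1+j}}+Ct\sum_i\frac{e^{-cx/r_i^{3/2}}}{r_i^{3(\nu+1+j)/2}}\le\frac{Ct}{x^{\nu+1+j}}\,e^{-cx/r^{3/2}} .
\end{equation}
The last step holds for $x\ge w$ if $\nu<2$, and for $x\ge\frac12w\ln^2t$ if $\nu\ge2$.

\head{The bulk and the big jump}
By symmetry, and by passing to subsequences, it is enough to prove (\ref{main}) along sequences with $t\to\infty$ and $x\ge0$ of four types:
\begin{enumerate}
\item[(i)] $x=O(w)$;
\item[(ii)] $x/w\to\infty$ and $z\to z_0<\infty$, with $x\ge w\ln^2t$ if $\nu\ge2$;
\item[(iii)] $\nu\ge2$, $x/w\to\infty$ and $x\le w\ln^2t$;
\item[(iv)] $z\to\infty$.
\end{enumerate}
For (i), the weak limit of \cite{FT}, the bound (\ref{F3}) and dominated convergence show that $w\,p_t(wu)$ tends uniformly to $\mathcal L_\nu(u)$ or $G_1(u)$. Both are positive.

For (ii), the functions $u\mapsto t^{-1}x^{1+\nu}p_t(ux)$ are uniformly bounded and uniformly Lipschitz on $[\frac12,2]$, by (\ref{q}). It therefore suffices to find their weak limit. Let $g\ge0$ be smooth and supported in $(\frac12,2)$. Let $\mathcal N$ count the excursions that begin before $t$ and last longer than $r=\epsilon x^{2/3}$. By (\ref{q}), the event $\mathcal N=0$ contributes at most $Ctx^{-\nu}e^{-c\epsilon^{-3/2}}$ to $\E g(X_t/x)$. The strong Markov property gives $\E\mathcal N(\mathcal N-1)\le2(\E\mathcal N)^2=o(tx^{-\nu})$. Up to these errors, $\E g(X_t/x)$ equals
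\[
\E[\mathcal N g(X_t/x)]=\E\int_0^tdL_s\;n\Big(g\Big(\frac{X_s+A_{t-s}+X'_{(t-s-\zeta)_+}}{x}\Big);\,\zeta>r\Big),
\]
where $X'$ is an independent copy of $X$.

Here $x^\nu n(\zeta>r)$ is bounded, $L_t/t$ is uniformly integrable, and $X,X'$ are $o(x)$ on $[0,t]$ in probability. So dropping $X$ and $X'$ costs $o(tx^{-\nu})$. By (\ref{tails}), removing the restriction $\zeta>r$ then costs at most $Ctx^{-\nu}\epsilon^{-\mu}e^{-c/\epsilon^3}$. Use $\E L_{st}/t\to s$ and (\ref{scal}), and finally let $\epsilon\to0$. With $T=z_0^{-2/3}\in(0,\infty]$, the result is
\[
t^{-1}x^\nu\,\E g(X_t/x)\to\int_0^1n_*\big(g(A_{sT})\big)\,ds=\int g(u)\,c_*u^{-1-\nu}\Phi(z_0u)\,du .
\]
By (\ref{I}), $\Phi$ is right-continuous on $(0,\infty)$, so this identifies the Lipschitz limit at $u=1$:
\begin{equation}\label{jump}
p_t(x)\sim c_*t\,x^{-1-\nu}\Phi(z_0).
\end{equation}
Since (\ref{jump}) holds along every sequence of type (ii), a diagonal argument shows that $\Phi$ is continuous on $[0,\infty)$.

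\head{Matching with the Gaussian}
For (iii) we prove
\begin{equation}\label{match}
p_t(x)\sim G_{w^2}(x)+c_*t\,x^{-1-\nu}.
\end{equation}
We first use the random signs to decouple areas from durations. Put
\[
\Lambda=\ln t,\quad y_0=w\Lambda^{-10},\quad \eta=\frac1{\nu+1},\quad l_\pm=t\pm t^{1-\eta},\quad \Sigma=l_-\,n(A^2;|A|\le y_0).
\]
Call an excursion large if $|A|>y_0$. Let $\mathcal G$ be the event, determined by $|V|$, on which three conditions hold:
\begin{enumerate}
\item[(a)] $\tau_{l_-}<t<\tau_{l_+}$;
\item[(b)] no large excursion has $l_i\in(l_-,l_+]$;
\item[(c)] both sums $\sum_{l_i\le l_\pm}A(e_i)^2\,1_{\{|A(e_i)|\le y_0\}}$ lie within $w^2\Lambda^{-7}$ of $\Sigma$.
\end{enumerate}
Since $\nu<\mu$, we have $n(\zeta^\nu)<\infty$, and Rosenthal's inequality gives $\E|\tau_l-l|^\nu\le Cl^{\nu/2}$. This controls (a). Equation (\ref{tails}) controls (b). By Bernstein's inequality, (c) fails with probability at most $Ce^{-c\Lambda^6}$. Altogether $\PP(\mathcal G^c)\le t^{1-\nu/2-\eta}\Lambda^C$.

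By (\ref{F3}), restricting the Fourier integral for $p_t(x)$ to $|\xi|\le\Xi=\Lambda^3/w$ costs $O(e^{-c\Lambda^2})$. Discarding $\mathcal G^c$ then costs at most $\Xi\,\PP(\mathcal G^c)$. Both errors are $o(tx^{-1-\nu})$. On $\mathcal G$ we have $X_t=W+\sum\pm\alpha_i$, where $W$ is the total area of the large excursions with $l_i\le l_-$. The remaining areas, including the unfinished one, satisfy $0\le\alpha_i\le y_0$ and $|\sum\alpha_i^2-\Sigma|\le w^2\Lambda^{-7}$. Averaging over their signs gives
\[
\prod_i\cos\xi\alpha_i=e^{-\Sigma\xi^2/2}\,[1+O(1/\Lambda)]\qquad\text{for complex }|\xi|\le2\Xi .
\]
Let $u=x-W$. If $|u|\le\Lambda w$, move the contour to ${\rm Im}\,\xi=-u/\Sigma$. Otherwise move it to ${\rm Im}\,\xi=-{\rm sgn}(u)\Lambda w/\Sigma$. The vertical sides contribute $O(e^{-c\Lambda^6})$. In both cases the inversion integral is $G_\Sigma(u)[1+O(1/\Lambda)]+O(e^{-c\Lambda^2})$. Restoring $\mathcal G^c$, we find
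\[
p_t(x)=[1+o(1)]\,\E G_\Sigma(x-W)+o(tx^{-1-\nu}).
\]

The variable $W$ is compound Poisson, so the classical truncation and tilting method now applies \cite{Nagaev,BBY}. Put $\rho=x/w\to\infty$, $\kappa=tw^{-\nu}\to0$ and $\epsilon=1/(64\nu)$. Jumps of size above $\epsilon x$ have total intensity $O(tx^{-\nu})\to0$. The other jumps and the Gaussian add up to $o(x)$ in probability. By (\ref{pi}), configurations with one jump above $\epsilon x$ contribute $[1+o(1)]c_*tx^{-1-\nu}$, and those with several contribute $o(tx^{-1-\nu})$. Those with none contribute $[1+o(1)]f(x)$, where $f$ has the cumulant function $\Sigma\theta^2/2+\mathcal R(\theta)$ with
\[
\mathcal R(\theta)=l_-\int_{y_0<|y|\le\epsilon x}(\cosh\theta y-1)\,\pi_A(y)\,dy,\qquad
|\mathcal R(\theta)|\le\sqrt\kappa\,|w\theta|^2e^{\epsilon x|{\rm Re}\,\theta|}.
\]
The bound follows from (\ref{pi}).

Suppose $\rho^2\le16\ln(1/\kappa)$, and invert along ${\rm Re}\,\theta=\theta_0=x/\Sigma$. Then $e^{\epsilon x\theta_0}\le\kappa^{-1/4}$, so $\mathcal R(\theta_0+is/w)\to0$ for each $s$. Also ${\rm Re}\,\mathcal R(\theta_0+is/w)\le\mathcal R(\theta_0)$. Dominated convergence gives $f(x)\sim G_\Sigma(x)$. By (\ref{var}), $\rho^2|\Sigma/w^2-1|\to0$, so $G_\Sigma(x)\sim G_{w^2}(x)$.

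Suppose instead $\rho^2>16\ln(1/\kappa)$. Write $tx^{-1-\nu}=e^{-N}/w$, so that $N=\ln(\rho^{1+\nu}/\kappa)\le\rho^2/8$. At $\theta=2N/x$ we have $\Sigma\theta^2/2\le N/2$ and
\[
\mathcal R(\theta)\le4N^2\rho^{2\epsilon(1+\nu)-2}\kappa^{1/2-2\epsilon}\to0 .
\]
The tilted density has a Gaussian component of variance $\Sigma$, so it is at most $C/w$. Hence $f(x)\le Ce^{-3N/2}/w$. Both $f(x)$ and $G_{w^2}(x)$ are then negligible, and (\ref{match}) is proved.

\head{The Jost function}
The function $u=e^{av}f_a$ solves
\[
u(v)=1+\frac1a\int_v^\infty\big(1-e^{-2a(y-v)}\big)Q(y)u(y)\,dy,\qquad \F(a)=1+\frac1a\int_0^\infty(1+e^{-2ay})Q(y)u(y)\,dy .
\]
The iteration series is dominated by $\exp(a^{-1}\int_v^\infty|Q|)$. So $\F$ is analytic on $(0,\infty)$, $\F(\infty)=1$, and $u=1+O(1/av)$ for $av\ge1$. Since $2v^2Q\to\mu^2-\frac14$, termwise convergence gives $f_a(y/a)\to\sqrt{2y/\pi}\,K_\mu(y)$ as $a\to0$, with $K_\mu$ the modified Bessel function.

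Let $\chi_a$ be the even solution of the differential equation in (\ref{ode}) with $\chi_a(0)=1$. Both $\chi_a/\psi$ and $f_a/\psi$ are eigenfunctions of the generator of $V$, with eigenvalue $a^2/2$. Optional stopping, and comparison with Brownian motion, give
\[
\E e^{-a^2\sigma_h/2}=\frac{\psi(h)}{\chi_a(h)},\qquad \frac{f_a(v)}{f_a(0)\psi(v)}=\E_ve^{-a^2T_0/2}\in[e^{-av},1].
\]
Take $v=y/a$, and let $a\to0$ and then $y\to0$. This gives $a^\ell f_a(0)\to2^\ell\Gamma(\mu)/\sqrt\pi$. Integrating $(f_a'\psi-f_a\psi')'=a^2f_a\psi$ gives $\F(a)=a\int_0^\infty f_a\psi>0$. As $a\to0$, therefore, $\F(a)\sim af_a(0)Z/2\sim\gamma a^{1-\ell}$. Thus $J$ is positive and continuous on $[0,\infty)$.

The Wronskian identity reads $(\chi_a/f_a)'=a\F(a)/f_a^2$. Integrate it over $[h/2,h]$, with $ah\to\infty$. The lower endpoint is negligible, because $\chi_a/\psi$ is increasing and so $\chi_a(h/2)\le2^\ell\chi_a(h)$. Hence
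\begin{equation}\label{hit}
\E e^{-a^2\sigma_h/2}\sim\frac{2\psi(h)\,e^{-ah}}{\F(a)}\qquad(ah\to\infty),
\end{equation}
uniformly in $a$.

\head{The far tails}
It remains to treat (iv). Apply Girsanov's formula and condition the Brownian path on its area. For a start at $v$, the density of $X_s$ at $y$, on a path event $\Omega$, is
\begin{equation}\label{gir}
G_{s^3/3}(y-vs)\;\E\Big[\frac{\psi(\omega_s)}{\psi(v)}\,e^{-\int_0^sQ(\omega_u)du};\ \omega\in\Omega\Big],\qquad
\omega_u=v+a'\Big(u-\frac{u^2}{2s}\Big)+\beta_u .
\end{equation}
Here $a'=3(y-vs)/s^2$ and $\beta_u=B_u-3s^{-2}(u-u^2/2s)\int_0^sB$. The endpoint $\beta_s$ has variance $s/4$. Also $|\beta_u|\le|B_u|+u\sqrt{3/s}\,|\mathsf g|$, with $\mathsf g$ a standard Gaussian variable. We may assume that $a\to\infty$ or that $a$ is bounded.

If $a\to\infty$, take $(v,s,y)=(0,t,x)$. Let $S$ be the last time $u\le t$ with $|\beta_u|\ge au/4$. Then $\PP(S>u)\le Ce^{-ca^2u}$, and $\omega_u\ge au/4$ after $S$. So $\int|Q(\omega)|\le CS+C/a$, and $e^{-\int Q}\to1$ in $L^2$. Since $\omega_t$ is Gaussian with mean $at/2$, also $\psi(\omega_t)/\psi(at/2)\to1$ in $L^2$. This gives (\ref{far}).

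Now let $a$ be bounded. It may tend to zero. Note that $a^2t=9z^2$, and put
\[
R=\sqrt z,\qquad h=R/a\to\infty,\qquad \sigma=\sigma_h,\qquad s_0=z^{3/4}/a^2 .
\]
We show that the tail comes from the event of an early escape with no return,
\[
\Ev=\{\sigma\le s_0,\ V_\sigma=h,\ V>h/2\text{ on }[\sigma,t]\}.
\]
Below, $z^{O(1)}$ denotes a factor between $z^{-C}$ and $z^C$.

To find the density $p^{\Ev}$ of $X_t$ on $\Ev$, use (\ref{gir}) with $(v,s,y)=(h,\,t-\sigma,\,x-X_\sigma)$. We have $|X_\sigma|\le h\sigma$, $ht/x=O(z^{-3/2})$ and $\sigma/t=O(z^{-5/4})$. Uniformly for $\sigma\le s_0$, it follows that $a'\sim a$ and
\[
G_{s^3/3}(y-hs)=G_{t^3/3}(x)\exp\big[R-a^2\sigma/2+O(z^{-1/2})\big].
\]
Except with probability $Ce^{-cR}$, we have $|\beta_u|\le h/4+au/8$ for all $u\le s$. In that case $\omega_u\ge3h/4+au/4$, so the constraint $\omega>h/2$ holds and $\int|Q(\omega)|\le C/R$. The ratio $\psi(\omega_s)/\psi(at/2)$ is then bounded, and it tends to one in probability. On the exceptional set the integrand in (\ref{gir}) is at most $2^\ell$, because $Q\ge0$ above $h/2$. That set is negligible, since $\psi(at/2)/\psi(h)=z^{O(1)}$. Therefore
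\[
p^{\Ev}(x)\sim G_{t^3/3}(x)\,\frac{\psi(at/2)}{2\psi(h)}\;\E[e^{R-a^2\sigma/2};\,\sigma\le s_0].
\]
These estimates are uniform under bounded shifts of $x$, so they hold for the continuous version of the density. By (\ref{hit}), the relation $\F(a)\asymp a^{1-\ell}$, and (\ref{L}),
\begin{equation}\label{sizes}
\E e^{R-a^2\sigma/2}\sim\frac{2\psi(h)}{\F(a)}=t^{1-\mu}z^{O(1)},\qquad
\E[e^{-a^2\sigma/2};\sigma>s_0]\le t^{1-\mu}z^Ce^{-z^{3/4}/2},\qquad
\PP(\sigma\le t)\le t^{1-\mu}z^C .
\end{equation}
The restriction $\sigma\le s_0$ can thus be dropped, and
\begin{equation}\label{pE}
p^{\Ev}(x)\sim\frac{G_{t^3/3}(x)}{\F(a)}\Big(\frac{2}{at}\Big)^{\ell}
=t^{-1-\ell}\,\frac{\sqrt{2/3}}{Z\,\Gamma(\mu)}\,\frac{e^{-3z^2/2}}z\,J(a).
\end{equation}

We next bound the contribution of all other paths. Put $k=a/t$, $u_s=t+a^{-2}-s$ and
\[
M_s=a\sqrt{u_s}\;\cosh(ku_sV_s)\,\exp\Big(k\int_0^s|V|+\frac{k^2u_s^3}6\Big),\qquad s\le t.
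\]
The friction points inward, so by It\^o's formula the drift of $M$, divided by $M$, is at most
\[
k|V|\,[1-\tanh(ku_s|V|)]-\frac1{2u_s}\le0 .
\]
Here we used $y(1-\tanh y)\le1/2$. So $M$ is a positive supermartingale, with $M_t\ge e^{kX_t}$ and $kx=3z^2$. On $\{\sigma\le t\}$,
\begin{equation}\label{Ms}
M_\sigma\le Cz\exp\big[\tfrac32z^2+R-\tfrac12a^2(\sigma\wedge s_0)\big].
\end{equation}

Since $ht<x$, the event $X_t\ge x$ forces $\sigma<t$. If $\Ev$ fails, then either $\sigma>s_0$, or $\sigma\le s_0$ and $|V|$ returns to $h/2$ at a first time $T\le t$. In the second case we may take $V_\sigma=h$, because $M$ depends only on $|V|$. Then
\[
\frac{M_T}{M_\sigma}\le2\exp\Big(\int_\sigma^Tku_s\,dB_s-\frac12\int_\sigma^Tk^2u_s^2\,ds\Big).
\]
This change of measure gives $B$ the drift $ku_s$, whose integral over $[\sigma,\sigma+s]\subset[0,t]$ is at least $as/3$. Before $T$ the friction is at most $2\ell a/R\le a/12$. Under the new measure, $V$ therefore lies above a Brownian motion of drift $a/4$. Such a motion ever falls by $h/2$ with probability $e^{-R/4}$. Thus $\E[M_T;\,\sigma\le s_0,\,T\le t]\le2e^{-R/4}\,\E[M_\sigma;\,\sigma\le s_0]$. Optional stopping, (\ref{sizes}) and (\ref{Ms}) now give
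\begin{align}
\PP(X_t\ge x,\ \Ev^c)&\le e^{-3z^2}\Big(\E[M_\sigma;\,s_0<\sigma\le t]+2e^{-R/4}\,\E[M_\sigma;\,\sigma\le s_0]\Big)\nonumber\\
&\le t^{1-\mu}e^{-3z^2/2-R/5}.\label{rest}
\end{align}

To make this pointwise, fix $\delta>0$ with $w^{2/3}\le t^{1-2\delta}$, and put $r=t/z^2$. If $z\le t^\delta$, then (\ref{q}) gives $q_r(x)\le Ct^{-1-\ell}e^{-cz^4}$, which is negligible against (\ref{pE}). In this case set $f=p_t-q_r-p^{\Ev}$. It is nonnegative because $\Ev\subset\{\zeta^*>r\}$. If $z>t^\delta$, set $f=p_t-p^{\Ev}$. In both cases (\ref{F1})--(\ref{F3}) and (\ref{rest}) verify the hypotheses of the Lemma, with
\[
m=t^{1-\mu}z^C,\qquad \lambda=t^{3/2}z^{-C},\qquad N=\tfrac32z^2+\tfrac15R .
\]
Hence $f(x)\le t^{-1-\ell}z^Ce^{-3z^2/2-\sqrt z/5}=o(p^{\Ev}(x))$. This proves (\ref{far}).

Finally, take any sequence $z\to\infty$. Choose $t$ to grow so fast that $a\to0$ and, by (\ref{jump}), $t^{1+\ell}p_t(zt^{3/2})\sim\I(z)$. Comparison with (\ref{pE}) proves (\ref{Itail}). Along every sequence of type (iv), then,
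\[
p_t(x)\sim t^{-1-\ell}\,\I(z)\,J(a)=c_*t\,x^{-1-\nu}\,\Phi(z)\,J(a).
\]

The four cases combine into (\ref{main}). In (i)--(iii) we have $a\to0$, and in (i) and (iii) also $z\to0$. For $\nu<2$, the L\'evy density satisfies $w^{-1}\mathcal L_\nu(x/w)\sim c_*tx^{-1-\nu}$ as $x/w\to\infty$. For $\nu\ge2$, the second term in (\ref{main}) is negligible in (i), and the first is negligible in (ii) and (iv). The Theorem is proved.

\head{Conclusion}
The two widths debated in \cite{G,Reply} both follow from (\ref{main}). Let $1/5<D<1$. Since $\mathcal L_\nu$ is strictly decreasing on $(0,\infty)$, the full width at half maximum of $p_t$ is asymptotic to $w$ times that of $\mathcal L_\nu$. By (\ref{Itail}), the bound $J(a)\le C(1+a)$ and dominated convergence,
\[
\E|X_t|^q\sim2\,t^{1+3(q-\nu)/2}\int_0^\infty z^q\,\I(z)\,dz\qquad(q>\nu),
\]
as predicted in \cite{AKB}. The ratio of the root-mean-square displacement to the width thus diverges like $t^{(3\nu-2)(2-\nu)/4\nu}$. In the Gaussian phase, (\ref{match}) locates the takeover by the power law. It occurs at $x^2\sim(\nu-2)w^2\ln t$ for $D<1/5$, and at $x^2\sim2w^2\ln\ln t$ for $D=1/5$.

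The bulk and the ICD do not describe the whole packet. Outside the bulk, the ratio of the true density to the ICD prediction is asymptotic to $J(a)$. This function is analytic and not constant: $J(a)\sim\gamma a^{1-\ell}$ as $a\to\infty$, and $\gamma=\pi/2$ when $\ell=1$. The ICD is therefore accurate out to any distance $o(t^2)$, but not out to $\epsilon t^2$ for any $\epsilon>0$. For $|x|\gg t^2$ it is too large by a diverging factor if $D<1/2$, and too small by a diverging factor if $D>1/2$. At $D=1/2$ it is too small by the factor $\pi/2$. In the original units, the law that holds for all $|x|\gg t^{3/2}$ is
\[
P_t(x)\sim\sqrt{\frac3{4\pi Dt^3}}\,\Big(\frac{2t}{3|x|}\Big)^{1/2D}\,\frac{e^{-3x^2/4Dt^3}}{\F\big(3|x|/2Dt^2\big)} .
\]

The origin of the third scale can be read from (\ref{gir}). An atom that reaches $x$ leaves the slow velocities with acceleration $a$. When $a$ is of order one, the cost of leaving depends on the friction at $v\approx1$, which the Bessel approximation discards. A regime $x\propto t^2$ is also known for a restoring force of constant magnitude \cite{Smith}, where it appears in the exponent. Here it appears only in the prefactor.

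The Theorem concerns the semiclassical model with a fixed $D<1$ and a conserved number of atoms, and it gives no rate of convergence. It does not address the atom losses in the experiment of \cite{Sagi}. Events at $x\propto t^2$ are exponentially rare in $t$, so the crossover (\ref{match}) and the cutoff $\Phi$ are the predictions more likely to be measurable.

\end{document}
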